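\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
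\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Twisted Gromov-Witten invariants beyond K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K-theoretic Gromov-Witten (GW) invariants are integrals over stable maps with one automorphism. Allowing any finite group of automorphisms, and any multiplicative class in place of the Todd class, gives a family of theories which contains cohomology, permutation-equivariant K-theory, the orbifold elliptic genus and their analogues of every height. We prove one quantum Riemann-Roch theorem for the whole family. It expresses the invariants twisted by an arbitrary invertible multiplicative class of an index bundle through the untwisted ones, in all genera, for every projective orbifold with an action of the group. The twisting theorems of Tonita and Givental are special cases in which the group is cyclic. In higher genus the dilaton shift acquires a correction, which comes from nodes whose branches are exchanged by the group.
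\end{abstract}
\maketitle

\section{Introduction}

Quantum K-theory, founded by Givental and Lee, studies Euler characteristics of sheaves on moduli spaces of stable maps to $X$. In its twisted version the virtual structure sheaf is multiplied by a characteristic class of an index bundle $R\pi_*f^*E$. This is what gives access to hypersurfaces, to total spaces of bundles and to localization. The twisted theory was introduced by Tonita \cite{To}, who computed it in genus zero for projective manifolds. For the Euler class he described the twisted $J$-function by its expansions at roots of unity \cite[Theorem 4.6]{To}. He also showed that the twisted permutation-equivariant cone is the untwisted one multiplied by a $q$-Gamma function \cite[Theorem 6.3]{To}.

Givental's quantum Adams-Riemann-Roch theorem \cite{G11} extends the second statement to all genera and to all exponentials of Adams operations. It is the closest predecessor of this paper. Twistings by the determinant and by the virtual tangent bundle were studied by Ruan and Zhang \cite{RZ} and by Huq-Kuruvilla \cite{HK}. Related push-forward formulas for K-theory classes are proved in \cite{ACHL}. The cohomological model for these results is the theorem of Coates and Givental \cite{CG}, which Tseng \cite{Ts} extended to orbifolds.

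A cohomological invariant is an integral over stable maps. By Kawasaki's formula a K-theoretic invariant is an integral over stable maps with one automorphism. These are the first two members of a series: the orbifold elliptic genus \cite{BL} involves two commuting automorphisms, and the character theory of Morava $E$-theory of height $h$ \cite{HKR} involves $h$ of them. For recent work on GW theory beyond height one see \cite{AMS,CSZ,Yan}. The proof in \cite{G11} rests on the Adams-Riemann-Roch formula, which is specific to K-theory.

In this paper we prove the twisting theorem for the whole series at once. The automorphisms form an arbitrary finite group $G$, which need not be abelian. The target is any projective orbifold with an action of $G$. The Todd class is replaced by any invertible multiplicative class $\tau$, the twisting class $c$ is arbitrary, and so is the genus. Theorem \ref{main} says that twisting acts on the total potential by the quantization of one multiplication operator, built from the regularized product
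\[
\Box(q)\sim\prod_{l\geq 0}c(E\otimes q^l).
\]
In genus zero it gives $\cL^{tw}=\Box^{-1}\cL$. Theorem \ref{local} extends Tonita's description at roots of unity to the same generality. We are not aware of such formulas in the literature for any non-cyclic group.

In higher genus the theorem is false with the usual dilaton shift. A group element can exchange the two branches of a node, and this adds to the shift an explicit term depending on Planck's constant. In K-theory the term only multiplies the potential by the exponential of a linear function. In general it also translates the argument.

We follow the strategy of Givental and Tonita \cite{GT}, carried to orbifolds in \cite{TT} and to higher genus in \cite{G9}: cut a symmetric curve at the nodes which cannot be smoothed equivariantly, and regard the pieces as stable maps to an auxiliary orbifold. Our work consists in doing this for a general group and in controlling the nodes with exchanged branches. All our invariants are integrals in rational cohomology. We do not compare them with the symplectic invariants of \cite{AMS}.

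Here is the plan. Section \ref{sec2} defines the theories and their loop spaces. Section \ref{sec3} recalls quantization and the results on twisted cohomological GW theory that we use. The theorems are stated in Section \ref{sec4} and proved in Section \ref{sec5}. In Section \ref{sec6} we recover the K-theoretic results, deduce quantum Serre duality and end with a computation in genus one.

\section{Gromov-Witten theory with a group of symmetries}\label{sec2}

An \emph{orbifold} is a smooth proper Deligne-Mumford quotient stack over $\mathbb{C}$ with projective coarse space. Cohomology has coefficients in a $\mathbb{Q}$-algebra $R$, so a gerbe with finite stabilizer and its base have the same cohomology. Odd classes are treated by the usual sign rule.

Fix a finite group $G$. A vector bundle with a fibrewise action of $G$ splits as $V=\bigoplus_\rho V_\rho\otimes\rho$, where $\rho$ runs over the irreducible representations and $V_\rho=(V\otimes\rho^\vee)^G$. A \emph{multiplicative class} is a collection $c=(c_\rho)$ of invertible series in $R[[x]]$. We put $c(V)=\prod_\rho c_\rho(V_\rho)$, where $c_\rho(V_\rho)$ is the product over the Chern roots.

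Fix also a multiplicative class $\tau$. Let $M$ be a proper Deligne-Mumford stack with an action of $G$ and an equivariant perfect obstruction theory, and let $M^G$ be the homotopy fixed stack. When the action is trivial, $M^G$ parametrizes objects of $M$ with a homomorphism from $G$ to their automorphism group. We study the integrals
\begin{equation}\label{integral}
\int_{[M^G]^{\vir}}\tau(T^{\vir}_M)\,\alpha,\qquad \alpha\in H^*(M^G).
\end{equation}

\begin{example}\label{examples}
Let $G=(\ZZ/N)^h$ act trivially, with $N$ divisible by the orders of all stabilizers of $M$. Then $M^G$ is the $h$-fold inertia stack.

(1) For $h=0$ and $\tau=1$ we get intersection numbers.

(2) Let $h=1$, label the characters by roots of unity $\zeta$, and take
\[
\tau_\zeta(x)=\frac{x^{\delta_{\zeta,1}}}{1-\zeta^{-1}e^{-x}},\qquad \alpha=\ch\operatorname{Tr}V=\sum_\zeta\zeta\ch V_\zeta .
\]
On moduli of stable maps, \eqref{integral} is then $\chi(M,\cO^{\vir}\otimes V)$ by the virtual Kawasaki formula \cite{ToK}.

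(3) Let $h=2$ and label the characters by $a\in(\frac1N\ZZ/\ZZ)^2$. Let $\theta$ be Jacobi's odd theta function with modulus $\varpi$, and let $y$ be a non-torsion point. Take
\[
\tau_a(x)=x^{\delta_{a,0}}\,e^{2\pi i a_2y}\,
\frac{\theta(\frac{x}{2\pi i}+a_1-\varpi a_2-y)}{\theta(\frac{x}{2\pi i}+a_1-\varpi a_2)} .
\]
Then \eqref{integral} is the virtual form of the orbifold elliptic genus of \cite{BL}, with an insertion.
\end{example}

Any finite set of invariants of these theories is computed by a single $N$, so nothing is lost by working with finite groups.

Let $X$ be an orbifold with an action of $G$ and put $Y=[X/G]$. Let $\cM$ be the stack of twisted stable maps $f:C\to X$ in the sense of \cite{AGV}, where $C$ may be disconnected and the markings are unordered. Let $\fM$ be the stack of the underlying prestable twisted curves. A point of $\cM^G$ is a stable map together with an action of $G$ on the marked curve for which $f$ is equivariant. We often pass to the representable map
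\[
\cC=[C/G]\longrightarrow Y .
\]
The stack $\fM^G$ is smooth, and $[\cM^G]^{\vir}$ is defined by the obstruction theory $(R\pi_*f^*T_X)^G$ relative to it. Here $\pi$ is the projection of the universal curve $C$. We have $T^{\vir}=R\pi_*f^*T_X+T_{\fM}$.

The markings and nodes of $\cC$ are gerbes mapping to $Y$. Let $\cS$ be the stack of \'etale gerbes $\Sigma$ with a representable map to $Y$. If $Y=[V/\Gamma]$ locally on its coarse space, with $\Gamma$ finite, then locally
\begin{equation}\label{chart}
\cS=\coprod_{H}\,[V^H/(N_\Gamma(H)/H)],
\end{equation}
where $H$ runs over the subgroups of $\Gamma$ up to conjugacy. So $\cS$ is smooth and proper, with tangent bundle $T_X^H$. Throughout, $H$ denotes the stabilizer of $\Sigma$, and
\[
H_0=\ker(H\to G),\qquad n=[G:\operatorname{im}H].
\]
Thus $\Sigma\times_YX$ is a $G$-orbit of $n$ points with stabilizer $H_0$. For a bundle $V$ on $\Sigma$ we write
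\[
c[V]=\prod_\rho c_\rho\big((V\otimes\rho^\vee)^H\big).
\]
This is the value of $c$ on the space of sections of $V$ over the orbit.

The symbol $q=be^z$ stands for a line bundle on $\Sigma$ with first Chern class $z$, on which $H$ acts by the character $b$. Accordingly $(V\otimes q)^H$ is the $b^{-1}$-eigenbundle of $V$ with $z$ added to its Chern roots. If $b$ is trivial on $H_0$ we put
\begin{equation}\label{eps}
\epsilon(q)=\frac{(-z)^{\delta_{b,1}}}{\tau[q^{-1}]},\qquad \kk(q)=\frac1{\epsilon(q)} .
\end{equation}
Otherwise we put $\epsilon(q)=\kk(q)=0$. These functions play the roles of $1-q$ and $1/(1-q)$. A superscript ``reg'' denotes the part of a Laurent series with non-negative powers of $z$.

Let $\cP\to\cS$ be the finite \'etale map given by the choice of a character $b$ which is injective on $H_0$. We write $r$ for the order of $b$. A marking $\Sigma$ of $\cC$, with the character of its cotangent line $L_\Sigma$, is a point of $\cP$. The loop space and the space of inputs are
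\[
\cK=H^*(\cP)((z)),\qquad \cK_+=H^*(\cP)[[z]].
\]
We write their elements as functions of $q$. For $\bt\in\cK_+$, the class $\bt(L_\Sigma)$ is obtained by pulling back from $\cP$ and setting $z=c_1(L_\Sigma)$.

\begin{definition}
The total potential is
\begin{equation}\label{potential}
\cD(\bt)=\int_{[\cM^G]^{\vir}}\hbar^{-\chi(\cO_C)}\,Q^{f_*[C]}\,\tau(T^{\vir})\prod_{\Sigma}\bt(L_\Sigma),
\end{equation}
where the product is over the markings of $\cC$.
\end{definition}

The logarithm of $\cD$ is the contribution of connected $\cC$. Give $\hbar$ the \emph{weight} $2$, and give the coordinates of $\bt$ on a component of $\cP$ the weight $n$. Give $Q^d$ three times the degree of $d$ with respect to an ample line bundle on the coarse space of $X$. By stability, $\log\cD$ has only terms of positive weight. Its part of each weight is a polynomial in $\hbar^{\pm1}$, the $Q^d$ and the coordinates of $\bt$.

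Put $w=\tau[T_X]\in H^*(\cS)$. The symplectic form on $\cK$ includes Planck's constant:
\begin{equation}\label{omega}
\Omega(\bff,\mathbf{g})=\Res_{z=0}\int_{\cP}\hbar^{-n}\,\frac{w}{\tau[1]}\,\bff(q^{-1})\,\mathbf{g}(q)\,dz .
\end{equation}
The \emph{standard} polarization has negative space $\cK_-^0=z^{-1}H^*(\cP)[z^{-1}]$. We need a different one. Define $U:\cK\to\cK_+$ by
\[
(U\bff)(q)=\frac1{\tau[1]}\sum_{b'}\Res_{z'=0}\bff(q'^{-1})\,\kk^{\reg}(qq')\,dz',
\]
where $q'=b'e^{z'}$ and the sum is over the fibre of $\cP\to\cS$. This operator kills $\cK_+$ and its kernel function is symmetric. Hence
\[
\cK_-=(1+U)\cK_-^0
\]
is a Lagrangian complement to $\cK_+$. It is spanned by the Taylor coefficients in $z'$ of the sums $\sum_{b'}\phi(b')\,\kk(qq')$ with $\phi\in H^*(\cP)$.

It remains to define the dilaton shift. Let $\cN$ be the stack of triples $(\Sigma,\Sigma'\to\Sigma,b)$. Here $\Sigma\in\cS$, the map is an \'etale double cover corresponding to a subgroup $H'\supset H_0$ of index two, and $(\Sigma',b)\in\cP$. Let $\sgn$ be the non-trivial character of $H/H'$. Forgetting $\Sigma$ is a finite unramified map $\beta:\cN\to\cP$ with normal bundle $(T_X\otimes\sgn)^H$. The norm from $\Sigma'$ to $\Sigma$ of $q=be^z$ is $\Nm q=(\Nm b)e^{2z}$, where
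\begin{equation}\label{norm}
(\Nm b)(h)=b(h)\,b(\gamma h\gamma^{-1}),\qquad(\Nm b)(\gamma)=b(\gamma^2)
\end{equation}
for $h\in H'$ and $\gamma\in H\setminus H'$.

\begin{definition}
The \emph{dilaton vector} is $\bv=\epsilon+\xi\in\cK[\hbar]$, where
\begin{equation}\label{xi}
\xi=\beta_*\Big(\hbar^{n}\,\frac{w}{w'}\,\kk(\Nm q)\Big).
\end{equation}
In this formula $n$, $w$ and $\kk$ refer to $\Sigma$, and $w'$ is the class $w$ of $\Sigma'$.
\end{definition}

The \emph{gradient} of a function $F(\bt)$ is the vector $\bp$ in the negative space such that $\Omega(\bp,\bu)=\partial_\bu F$ for all $\bu\in\cK_+$. Take $F=\log\cD$. A term of $\bp$ comes from a connected $\cC$ with a distinguished marking, and it carries the factor $\hbar^{\,n-\chi(\cO_C)}$. Each connected component of $C$ meets the distinguished orbit, so the exponent is non-negative. It is zero exactly when each component has genus zero and contains one point of the orbit. We define the $J$-function by
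\[
\cJ(\bt)=\epsilon+\bt+\bp|_{\hbar=0},\qquad \bp\in\cK_- .
\]
Its last term is the generating series of genus zero invariants with the insertion $\kk(qL)$. The \emph{cone} $\cL$ is the range of $\cJ$. As usual, when we speak of cones the ground ring is complete with respect to an ideal $\Lambda_+$. This ideal contains the coefficients of $\bt$, the formal parameters and the $Q^d$ with $d\neq0$, which tend to zero. Laurent series are completed accordingly.

\section{Twisted cohomological Gromov-Witten theory of orbifolds}\label{sec3}

We first recall Givental's quantization, in a form which allows the origin to move. Let $\cK_+\oplus\cK_-$ be a polarized loop space. A vector $\bff=\bff_++\bff_-$ acts on functions of $\bt\in\cK_+$ by
\[
\widehat{\bff}=\partial_{\bff_+}-\Omega(\bff,\bt).
\]
For an infinitesimal symplectic transformation $A$, let $\widehat A$ be the normally ordered quantization of $\frac12\Omega(A\bff,\bff)$, and let $\widehat A_2$ be its part of order two. Then
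\[
[\widehat\bff,\widehat{\mathbf g}]=\Omega(\bff,\mathbf g),\qquad[\widehat A,\widehat\bff]=\widehat{A\bff}.
\]

\begin{definition}\label{evolves}
A function $\cD$ and a vector $\bv$, both depending on a parameter $s$, \emph{evolve by $A$} if
\begin{equation}\label{E}
\partial_s\cD=\big(\widehat A+(\partial_s\bv-A\bv)^{\wedge}+\const\big)\cD,
\end{equation}
where the constant is independent of $\bt$ and $Q$.
\end{definition}

This is the equation $\partial_s\langle\cD\rangle=(\widehat A+\const)\langle\cD\rangle$ for the shifted potential $\langle\cD\rangle=e^{-\widehat\bv}\cD$, written in coordinates centred at $\bv$. If $\bp$ is the gradient of $F=\log\cD$ and $\bx=\bt+\bp$, it reads
\begin{equation}\label{Elog}
\partial_sF=\tfrac12\Omega\big(A(\bv+\bx),\bv+\bx\big)+\Omega(\bx,\partial_s\bv)+\widehat A_2F+\const .
\end{equation}
We use this form when $F$ has terms of non-positive weight.

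\begin{lemma}\label{moves}
Let $(\cD,\bv)$ evolve by $A$, and let $\ba$ be a vector which may depend on $s$. The following pairs evolve by $A$ whenever they are defined:
\begin{enumerate}
\item $(\cD(\bt+\ba),\bv+\ba)$, for $\ba\in\cK_+$;
\item $(e^{-\Omega(\ba,\bt)}\cD,\bv+\ba)$, for $\ba\in\cK_-$;
\item $(e^{\Delta}\cD,\bv)$, with respect to the negative space $(1+U)\cK_-$. Here $\Delta$ is a homogeneous second order operator with constant coefficients, independent of $s$, and $U$ is defined by $[\Delta,\Omega(\bff,\bt)]=\partial_{U\bff}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) the new function is $e^{\widehat\ba}\cD$. Conjugation by $e^{\widehat\ba}$ changes $\widehat A$ to $\widehat A-\widehat{A\ba}-\frac12\Omega(\ba,A\ba)$ and $\widehat\bff$ to $\widehat\bff+\Omega(\ba,\bff)$. Differentiating $e^{\widehat\ba}$ in $s$ adds $\widehat{\partial_s\ba}$.

In (3), conjugation by $e^\Delta$ changes $\widehat\bff$ to $\partial_{\bff_+-U\bff}-\Omega(\bff,\bt)$. This is the operator of $\bff$ in the new polarization. So the conjugate of $\widehat A$ and the new quantization of $A$ have the same commutators with all these operators, and they differ by a constant.
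\end{proof}

Now let $\cX$ be an orbifold, with inertia stack $I\cX$, rigidified inertia stack $\bar I\cX$ and inversion $\mathrm{inv}$. Choose finitely many $F_\alpha,F'_\gamma\in K^0(\cX)$ and ordinary invertible multiplicative classes $a_\alpha,a'_\gamma$. Let $\omega_{\log}$ be the dualizing sheaf twisted by the markings. Put
\begin{equation}\label{cohtwist}
\Theta=\prod_\alpha a_\alpha(R\pi_*f^*F_\alpha)\prod_\gamma a'_\gamma\big(R\pi_*(f^*F'_\gamma\otimes(1-\omega_{\log}^{-1}))\big),
\end{equation}
\[
\cF(\bt)=\sum_{g,k,d}\frac{\hbar^{g-1}Q^d}{k!}\int_{[\cX_{g,k,d}]^{\vir}}\Theta\prod_{i=1}^k\bt(\bar\psi_i),
\]
where the $\bar\psi_i$ are the cotangent classes of the coarse curve. The loop space $H^*(\bar I\cX)((\bar z))$ carries the standard polarization and the form
\begin{equation}\label{cohomega}
\hbar^{-1}\Res_{\bar z=0}\int_{I\cX}\mathrm{inv}^*\bff(-\bar z)\,\mathbf g(\bar z)\prod_\alpha a_\alpha(F_\alpha^{(0)})\,d\bar z .
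\end{equation}
On a sector of order $r$, the bundle $F^{(l)}$ is the eigenbundle with eigenvalue $e^{2\pi il/r}$ of the generator which acts by $e^{2\pi i/r}$ on the tangent line of the curve.

\begin{theorem}[Tseng \cite{Ts}, Tonita \cite{ToO}]\label{tseng}
Let the classes $a_\alpha,a'_\gamma$ have the form $\exp\sum_j s_j\ch_j$, with independent formal parameters. Identify the loop spaces for different values of the parameters by multiplication by $\prod a_\alpha(F^{(0)}_\alpha)^{1/2}$. Consider the function $e^{\cF}$ and the vector
\[
-\bar z\Big/\prod_\gamma a'_\gamma(F'_\gamma\otimes e^{-\bar z})
\]
in the untwisted sector. In the parameter $s_j$ of $a_\alpha$ they evolve by
\begin{equation}\label{tsengop}
\frac12\ch_jF_\alpha^{(0)}-\left[\frac{\sum_{l=0}^{r-1}\ch(F_\alpha^{(l)})\,e^{l\bar z/r}}{1-e^{\bar z}}\right]_j ,
\end{equation}
with a constant independent of $\hbar$. Here $[\ ]_j$ is the part of complex degree $j$, and $\deg\bar z=1$.
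\end{theorem}

For one bundle and no classes $a'$ this is \cite[Theorem 1]{Ts}, with the Bernoulli polynomials written through their generating function. The case of several bundles is \cite[Theorem 1.1 and Remark 1.7]{ToO}. The effect of the classes $a'$ on the dilaton shift is \cite[Theorem 1.2]{ToO}. We also allow $j=-1$, with $\ch_{-1}=0$; the statement is then the string equation.

\section{Twisted invariants with a group of symmetries}\label{sec4}

Let $E\in K^0(Y)$ and let $c$ be a multiplicative class. The twisted potential $\cD^{tw}$ is obtained by inserting $c(R\pi_*f^*E)$ in \eqref{potential}. The twisted symplectic form and the twisted dilaton vector $\bv^{tw}$ are given by \eqref{omega} and \eqref{xi} with
\[
w=\tau[T_X]\,c[E].
\]
The vector $\epsilon$ and the polarization do not change. We define $\cJ^{tw}$ and $\cL^{tw}$ as before.

Write $c_\rho=\exp\sum_{j\geq-1}s_{\rho,j}\ch_j$ with formal parameters $s_{\rho,j}$. The class $c$ does not depend on the $s_{\rho,-1}$, but these parameters are useful in K-theory. Define a multiplication operator on $\cK$ by
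\begin{equation}\label{box}
\log\Box(q)=\sum_{\rho,j}s_{\rho,j}\left[\frac{\sum_{l=0}^{r-1}\ch\,(E\otimes\rho^\vee\otimes q^l)^H}{1-e^{rz}}\right]_j .
\end{equation}
It is the Euler-Maclaurin expansion of $\prod_{l\geq0}c[E\otimes q^l]$. Since $q^r=e^{rz}$, the sum $\log\Box(q)+\log\Box(q^{-1})$ telescopes, and
\begin{equation}\label{sympl}
\Box(q)\,\Box(q^{-1})=c[E].
\end{equation}
Put $\sigma=c[E]^{1/2}$. Multiplication by $\sigma$ identifies the twisted loop space with the untwisted one and preserves $\cK_\pm$. By \eqref{sympl}, the operator $\sigma\Box^{-1}$ is symplectic.

\begin{theorem}\label{main}
Let $G$ be a finite group acting on an orbifold $X$, let $\tau$ be any multiplicative class, and let $E\in K^0([X/G])$. Put $\cD_s(\bt)=\cD^{tw}(\sigma^{-1}\bt)$ and $\bv_s=\sigma\bv^{tw}$.
\begin{enumerate}
\item Up to a scalar factor,
\[
\langle\cD_s\rangle=(\sigma\Box^{-1})^{\wedge}\,\langle\cD\rangle .
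\]
Precisely, in each parameter $s=s_{\rho,j}$ the pair $(\cD_s,\bv_s)$ evolves by $A=\partial_s\log(\sigma\Box^{-1})$ with respect to the polarization $\cK_+\oplus\cK_-$. The constant in \eqref{E} is a polynomial in $\hbar^{-1}$.
\item In genus zero, $\cL^{tw}=\Box^{-1}\cL$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{formal}
The theorem computes all twisted invariants from the untwisted invariants with the same $G$ and $\tau$. Indeed, the constant is fixed by the fact that $\log\cD_s$ has positive weight, so \eqref{E} determines $\cD_s$ order by order in the parameters. Each invariant is a polynomial in the Taylor coefficients of the $c_\rho$ and in the $c_\rho(0)^{-1}$, and the ring of such polynomials embeds in $R[[s_{\rho,j}]]$. So the formal family determines the invariants for every invertible class $c$.

For a twisting by several pairs $(c,E)$ the operators multiply, and the proof is the same.
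\end{remark}

The second theorem relates the twisted theory to a cohomological one. Let $\cX\subset\cS$ be the open and closed substack where $H_0=1$. It is
\[
\cX=\coprod_K\,[X^K/W_K],\qquad W_K=N_G(K)/K,
\]
where $K$ runs over the subgroups of $G$ up to conjugacy. The homotopy fixed stack $X^K$ is finite and representable over $X$, so $\cX$ is an orbifold. A bundle $V$ on $Y$ gives bundles $(V\otimes\rho^\vee)^K$ on $\cX$.

There is an isomorphism $\cP\cong\bar I\cX$. To see it, take $(\Sigma,b)\in\cP$. The group $K=\ker b$ injects into $G$, and rigidifying along $K$ makes $\Sigma$ a gerbe over a $\mu_r$-gerbe. This is the same as a representable map from the $\mu_r$-gerbe to $\cX$. In the charts \eqref{chart} both stacks are the union of the $[V^H/(N_\Gamma(H,b)/H)]$.

Let $m$ be the index of $K$ in $G$. We call a component of $\cP$ \emph{ramified} if $n<m$ and \emph{unramified} if $n=m$, and we split vectors accordingly as $\bff=\bff^{un}+\bff^{ram}$. Then $\epsilon^{un}$ lives on the untwisted sector of $\cX$, while $\epsilon^{ram}$ lives where $H_0=1$ and $b\neq1$.

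Let $\cF$ be the potential of $\cX$ twisted as in \eqref{cohtwist} by the following data, for all $\rho$:
\begin{equation}\label{data}
\begin{gathered}
(a,F)=\big(\tau_\rho,((T_X-1)\otimes\rho^\vee)^K\big),\qquad
(a,F)=\big(c_\rho,(E\otimes\rho^\vee)^K\big),\\
(a',F')=\big(\tau_\rho,(\rho^\vee)^K\big).
\end{gathered}
\end{equation}
We regard $\cF$ as a function on $\cK_+$ by the substitutions
\begin{equation}\label{subst}
\bar z=rz,\qquad\hbar\mapsto\hbar^m,\qquad\bt\mapsto\hbar^{(m-n)/2}\,\bt .
\end{equation}
A degree in $\cX$ is pulled back to the universal orbit $\Sigma\times_YX$ and pushed forward to $X$. Since $\int_{I\cX}=\frac1r\int_{\bar I\cX}$, these substitutions turn \eqref{cohomega} into the twisted form \eqref{omega}.

Let $\bp^0\in\cK^0_-$ be the gradient of the genus zero part of $\cF$, taken at $\hbar=1$. The \emph{fake cone} $\cL^{fake}$ is the range of $\epsilon^{un}+\bt+\bp^0(\bt)$. Finally, let $\Delta$ be the second order operator with $[\Delta,\Omega(\bff,\bt)]=\partial_{U\bff}$. It is one half of the second derivative along the push-forward of
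\begin{equation}\label{propagator}
\hbar^n\,w^{-1}\,\kk^{\reg}(q_+q_-)
\end{equation}
by the map $\cP\times_{\cS}\cP\to\cP\times\cP$.

\begin{theorem}\label{local}
Let $\tau$ and $c$ be arbitrary multiplicative classes, and let $\Omega$, $\xi$ and $\Delta$ be those of the twisted theory.
\begin{enumerate}
\item With a constant in $R[\hbar^{-1}]$,
\[
\cD^{tw}=\exp\big(\Delta+\partial_{\xi^{\reg}}\big)\exp\big(\cF(\bt+\epsilon^{ram})-\Omega(\xi,\bt)-\const\big).
\]
\item A vector $\bff\equiv\epsilon \pmod{\Lambda_+}$ lies on $\cL^{tw}$ if and only if $\bff^{un}$ lies on $\cL^{fake}$ and $\bff^{ram}$ lies in the tangent space to $\cL^{fake}$ at $\bff^{un}$.
\end{enumerate}
\end{theorem}

The operators $\Delta$ and $\partial_{\xi^{\reg}}$ have weight zero and lower the degree in $\bt$. So their exponential acts on any series whose part of each weight is a polynomial.

\section{The proof of Theorems \ref{main} and \ref{local}}\label{sec5}

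The stack $\fM$ is smooth, and the singular curves form a divisor with normal crossings \cite{Ols}. The logarithmic tangent complex is $R\pi_*\omega_{\log}^{-1}[1]$. Let $\iota$ be the map to $\fM$ from the stack of curves with a chosen node. Its normal bundle is $\nu=(L_+L_-)^{-1}$, where $L_\pm$ are the cotangent lines of the branches. Hence
\[
T^{\vir}=R\pi_*(f^*T_X-\omega_{\log}^{-1})+\iota_*\nu .
\]
The characteristic class in $\cD^{tw}$ is therefore $\Theta\cdot\tau(\iota_*\nu)$, where
\begin{equation}\label{theta}
\Theta=\tau\big(R\pi_*(f^*T_X-\omega_{\log}^{-1})\big)\,c(R\pi_*f^*E).
\end{equation}

A node of $\cC$ is a gerbe $\Sigma$, and $\nu$ is a line bundle on it with trivial action of $H_0$. We call the node \emph{smoothable} if $H$ acts trivially on $\nu$, and \emph{rigid} otherwise. Independently, we call it \emph{folded} if $H$ exchanges the two branches. The invariant part of a versal deformation of $C$ has one smoothing parameter for each smoothable node of $\cC$ and none for a rigid node. So rigid nodes persist in families, and smoothable nodes define a normal crossing divisor in $\fM^G$.

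Let $\cB(\bt)$ be defined like $\cD^{tw}$, but using only maps without rigid nodes and omitting the factor $\tau(\iota_*\nu)$.

\begin{proposition}\label{wick}
$\cD^{tw}=\exp(\Delta+\partial_{\xi^{\reg}})\,\cB$.
\end{proposition}

\begin{proof}
We first restrict $\iota_*\nu$ to $\fM^G$. Along the rigid nodes the base change of $\iota$ is \'etale, with excess bundle $\nu$. Each point of the corresponding orbit contributes $\nu(1-\nu^{-1})=\nu-1$. So a rigid node of $\cC$ contributes the factor $\tau[\nu]/\tau[1]$ to $\tau(\iota_*\nu)$.

Along the smoothable nodes $\iota$ is transverse to $\fM^G$. Let $j$ be the normalization map of the boundary divisor of $\fM^G$. Put $x=c_1(\nu)$ and $\varphi(x)=\tau[\nu]/\tau[1]$, so that $\varphi(0)=1$. By Grothendieck-Riemann-Roch for $j$, these nodes contribute
\[
\exp j_*\big(x^{-1}\log\varphi(x)\big).
\]
By the self-intersection formula, this is the sum over all sets of smoothable nodes of the push-forward of $\prod(\varphi(x)-1)/x$ from the corresponding stratum.

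By \eqref{eps}, the factor attached to a node is $\kk^{\reg}(\nu^{-1})/\tau[1]$ in both cases. Thus $\cD^{tw}$ is an integral over the stack of maps with a chosen set of nodes of $\cC$ which contains all the rigid ones. The characteristic class is $\Theta$ times one such factor for each chosen node.

Normalize the chosen nodes and mark their preimages. The result is a stable map $\widetilde\cC\to Y$ without rigid nodes. The curve $\cC$ is recovered as a pushout \cite[Appendix A]{AGV}, and there are two kinds of gluing.

\emph{Unfolded nodes.} The gluing datum is a pair of distinct markings of $\widetilde\cC$ and an isomorphism between their images in $\cS$. That is, it is a lift of the evaluation map along $\cP\times_\cS\cP\to\cP\times\cP$. The glued $G$-cover is a twisted curve exactly when $b_+b_-$ is trivial on $H_0$. We may ignore this condition, because $\kk$ vanishes when it fails.

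For a bundle $V$ on $\cC$, the normalization sequence has cokernel $V|_\Sigma$. For $V=T_X$ the invariant part of this cokernel is $T_\cS$, the normal bundle of the diagonal. So the obstruction theories are compatible, and the virtual class is the Gysin pull-back of that of $\widetilde\cC$, exactly as in \cite[Section 5.3]{AGV}. Since $\omega_{\log}|_\Sigma$ is trivial, gluing multiplies $\Theta$ by $\tau[1]/w$. It lowers $\chi(\cO_C)$ by $n$. The total factor of the node is \eqref{propagator}.

\emph{Folded nodes.} The gluing datum is one marking $\Sigma'$ of $\widetilde\cC$ and a lift of its evaluation along $\beta:\cN\to\cP$. Here $\nu^{-1}=\Nm L_{\Sigma'}$, and again $\kk$ vanishes unless the glued cover is a twisted curve. The cokernel of the normalization sequence is now $V|_\Sigma\otimes\sgn$. For $V=T_X$ its invariant part is the normal bundle of $\beta$, so the virtual class is the Gysin pull-back along $\beta$.

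The residue identifies $\omega_{\log}|_\Sigma$ with $\sgn$. Hence gluing multiplies $\Theta$ by
\[
\frac{\tau[1]}{\tau[T_X\otimes\sgn]\;c[E\otimes\sgn]}=\tau[1]\,\frac{w}{w'} .
\]
The total factor is $\hbar^n(w/w')\,\kk^{\reg}(\Nm L_{\Sigma'})$. By the projection formula it amounts to the insertion of $\xi^{\reg}$ at $\Sigma'$.

We conclude that $\cD^{tw}$ arises from $\cB$ by choosing, in all possible ways, disjoint unordered pairs of markings and single markings. At each pair the two inputs are replaced by the push-forward of \eqref{propagator}, and at each single marking the input is replaced by $\xi^{\reg}$. By Wick's formula this is the action of $\exp(\Delta+\partial_{\xi^{\reg}})$.
\end{proof}

A \emph{ramification point} is a smooth point of $\cC$ whose stabilizer acts non-trivially on the cotangent line. We call $\cC$ \emph{admissible} if it has no rigid nodes, no folded nodes and no unmarked ramification points.

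This condition is open and closed in $\fM^G$. Indeed, ramification points persist under deformation. Smoothing an unfolded node $xy=t$ creates no ramification point. Smoothing a folded node always creates some, because an element $(x,y)\mapsto(\zeta y,\zeta^{-1}x)$ fixes the line $x=\zeta y$.

\begin{proposition}\label{admissible}
The stack of admissible stable maps with connected $\cC$ is the stack of twisted stable maps to $\cX$ with unordered markings. The generating series of the integrals of \eqref{theta} over it is $\cF$.
\end{proposition}

\begin{proof}
This is a variant of the description of admissible covers in \cite{ACV}. At each point of $\cC$ take the kernel $K$ of the action of the stabilizer on the cotangent line. At a node the two branches give the same kernel, since $b_+b_-=1$. These kernels form a normal subgroup of the inertia which is \'etale over $\cC$. Rigidifying along it makes $\cC$ a gerbe over a curve $\bar\cC$, and admissibility says that $\bar\cC$ is a twisted curve. By the definition of $\cS$ we get a representable map $\bar f:\bar\cC\to\cX$.

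Conversely, given $\bar f$, let $\cC$ be the pull-back of the universal gerbe and put $C=\cC\times_YX$. Then $C$ is \'etale of degree $m$ over $\bar\cC$ and has trivial generic stabilizers, so it is a twisted curve. The two constructions are mutually inverse. The sheaf $\omega_{\log}$ of $C$ is pulled back from $\bar\cC$, so the stability conditions agree.

For a bundle $V$ on $Y$ and an integer $i$ we have
\[
\big(R\pi_*(f^*V\otimes\omega_{\log}^i)\big)_\rho=R\bar\pi_*\big(\bar f^*(V\otimes\rho^\vee)^K\otimes\omega^i_{\log}\big).
\]
Since $T_\cX=T_X^K$, the virtual classes agree. Writing $T_X-\omega_{\log}^{-1}=(T_X-1)+(1-\omega_{\log}^{-1})$, we see that \eqref{theta} is the class \eqref{cohtwist} for the data \eqref{data}. At a marking we have $\bar\psi=r\,c_1(L_\Sigma)$. Finally, if $\bar\cC$ has genus $g$, comparing the degrees of $\omega_{\log}$ gives
\begin{equation}\label{RH}
-\chi(\cO_C)=m(g-1)+\frac12\sum_\Sigma\big(m-n(\Sigma)\big).
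\end{equation}
This accounts for the substitutions \eqref{subst}.
\end{proof}

By \eqref{RH}, the powers of $\hbar$ in $\cF$ are bounded below, and the coefficient of each power has bounded degree in $\bt^{ram}$. So we may translate $\bt$ by $\epsilon^{ram}$, both in $\cF$ and in an equation \eqref{Elog} for $\cF$.

\begin{proposition}\label{forget}
$\cF(\bt+\epsilon^{ram})=\log\cB(\bt)+\Omega(\xi,\bt)+\const$, with a constant in $R[\hbar^{-1}]$.
\end{proposition}

\begin{proof}
The left side counts admissible maps with two kinds of markings. The \emph{true} ones carry $\bt$. The \emph{auxiliary} ones have $H_0=1$ and $b\neq1$, and they carry $\epsilon(L_\Sigma)=1/\tau[L_\Sigma^{-1}]$. Removing an auxiliary marking from the definition of $\omega_{\log}$ adds the tangent lines along its orbit to $R\pi_*\omega_{\log}^{-1}$. So the auxiliary insertions have exactly the effect of defining $\Theta$ with the true markings only.

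We now forget the auxiliary markings. Consider a rational component of $C$ of degree zero, and call its nodes and true markings the \emph{remaining} points. The stabilizer of the component acts on the coarse $\PP^1$ through a finite subgroup of $PGL_2$, and each auxiliary point has non-trivial stabilizer in this subgroup. Suppose that there is just one remaining point, or that there are two which are not exchanged. Then the subgroup is cyclic, and the component has at most two special points in all, contrary to stability. We obtain:

\smallskip
$(*)$ \emph{If such a component has one or two remaining points, then it has two and they are exchanged. In particular they are both nodes or both true markings.}
\smallskip

\emph{Terms of positive weight.} For these the connected components of $C$ stay in the stable range, so there is a forgetful map to the stack defining $\log\cB$. By $(*)$ it contracts only components which join two nodes. Therefore the cotangent lines at the true markings, the index bundles and $R\pi_*\omega_{\log}^{-1}$ are all pulled back. It remains to compare virtual classes.

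Let $\fM[k]\to\fM$ be the $k$ times iterated universal curve, divided by $S_k$. It parametrizes the ways to add $k$ unordered non-stacky markings, with the necessary bubbles. It is proper over $\fM$ and \'etale over the stack of curves with $k$ more markings. Its base change to $\cM$ is the stack of stable maps with these additional markings.

Let $\mathfrak A\subset\coprod_k\fM[k]^G$ be the open and closed substack where the new curve is admissible and all new markings have $b\neq1$. Let $\mathfrak B\subset\fM^G$ be the locus without rigid nodes. The map $\mathfrak A\to\mathfrak B$ is proper and of Deligne-Mumford type. Over a smooth curve it simply marks the unmarked ramification points, and smooth curves are dense in both stacks. So it is birational.

Our forgetful map is the base change of $\mathfrak A\to\mathfrak B$, and the obstruction theory is pulled back. In this situation the virtual class pushes forward to the virtual class, by Costello's formula \cite[Theorem 5.0.1]{Cos}; see \cite{HW} for the role of properness. Hence the terms of positive weight add up to $\log\cB$.

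\emph{The other terms.} These have degree zero. The ones without true markings come from components of genus $0$ or $1$, and they form the constant. Otherwise each connected component of $C$ has genus zero and one or two true markings. If it were reducible, then by $(*)$ each end of its dual tree would carry at least two true markings. So it is irreducible, and it has two true markings, which are exchanged.

It follows that $\cC=[\PP^1/H]$, where a finite group $H$ acts by maps $u\mapsto au^{\pm1}$ and the rotations form a subgroup $H'$ of index two. Since the degree is zero, the map to $Y$ factors through $\Sigma=BH$. Every element of $H$ has a fixed point on $\PP^1$, so $\Sigma\to Y$ is representable. The group $H_0$ acts freely away from $0$ and $\infty$, so it lies in $H'$. Together with the true marking $\Sigma'=BH'$ and its character $b$, we get a point of $\cN$.

Conversely, fix a point of $\cN$ and let $H'$ act on the coordinate $u$ by $b$. Letting some $\gamma\notin H'$ act by $u\mapsto a/u$ defines an action of $H$ if and only if $\Nm b=1$, by \eqref{norm}. The rescalings of $u$ act transitively on the values of $a$, with stabilizer $\{\pm1\}$. Hence our moduli stack is \'etale of degree $\frac12$ over the locus $\cN_1\subset\cN$ where $\Nm b=1$.

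This stack is unobstructed. The curve $\bar\cC$ has three markings, so the cotangent classes vanish. Moreover $R\pi_*\omega_{\log}^{-1}$ is given by the vector field $u\partial_u$, on which $H$ acts by $\sgn$. The contribution is therefore
\[
\frac12\int_{\cN_1}\hbar^{-n}\,\frac{w}{\tau[\sgn]}\;\beta^*\bt|_{z=0}.
\]
On the other hand, $\kk(\Nm q^{-1})$ has polar part $\tau[1]/2z$ on $\cN_1$ and has no pole elsewhere. For $\Sigma'$ the quantities $n$ and $\tau[1]$ in \eqref{omega} become $2n$ and $\tau[1]\,\tau[\sgn]$. By the projection formula the contribution equals $\Omega(\xi,\bt)$.
\end{proof}

Propositions \ref{wick} and \ref{forget} prove Theorem \ref{local}(1).

\begin{proof}[Proof of Theorem \ref{main}(1)]
All the coefficients in \eqref{E} are polynomial in the Taylor coefficients of the $\tau_\rho$ and in the $\tau_\rho(0)^{-1}$. As in Remark \ref{formal}, we may therefore assume that $\tau$ is formal, so that Theorem \ref{tseng} applies to $\cF$. Transport all objects to the untwisted loop space by $\sigma$. Then $\Omega$, $U$ and $\Delta$ do not depend on $s$.

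For $F=(E\otimes\rho^\vee)^K$, the bundle $F^{(l)}$ is the $b^{-l}$-eigenbundle. Hence
\[
\ch(F^{(l)})\,e^{l\bar z/r}=\ch\,(E\otimes\rho^\vee\otimes q^l)^H,
\]
and the operator \eqref{tsengop} is $A=\partial_s\log(\sigma\Box^{-1})$. It commutes with the rescaling \eqref{subst}. The vector in Theorem \ref{tseng} is $\epsilon^{un}$. So $(e^\cF,\epsilon^{un})$ evolves by $A$ in the standard polarization. Lemma \ref{moves} and Proposition \ref{forget} show in turn that so do
\[
\big(e^{\cF(\bt+\epsilon^{ram})},\ \epsilon\big),\qquad
\big(\cB,\ \epsilon+\xi-\xi^{\reg}\big),\qquad
\big(\cB(\bt+\xi^{\reg}),\ \epsilon+\xi\big).
\]
By Proposition \ref{wick} and Lemma \ref{moves}(3), the pair $(\cD^{tw},\epsilon+\xi)$ evolves by $A$ in the polarization $\cK_+\oplus\cK_-$.

The last step changes the constant by $\frac12\Delta\Omega(A\bt,\bt)$. This is finite because $A$ has at most a simple pole, and it does not involve $\hbar$. The other steps change it by values of $\Omega$ on vectors whose components have degree at most $n/2$ in $\hbar$. So the constant is a polynomial in $\hbar^{-1}$.
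\end{proof}

The genus zero statements follow by letting $\hbar$ tend to zero.

\begin{lemma}\label{limit}
Let $(\cD,\bv)$ evolve by an operator $A$ which is independent of $\hbar$ and preserves the decomposition of $\cK$ by the values of $n$. Suppose that $\bv$ and the gradient $\bp$ of $\log\cD$ contain no negative powers of $\hbar$. Put $\cJ=(\bv+\bt+\bp)|_{\hbar=0}$. Then $d\cJ/ds=A\cJ$ along the solutions of
\[
d\bt/ds=\big(A\cJ-\partial_s\bv|_{\hbar=0}\big)_+ .
\]
\end{lemma}

\begin{proof}
Put $\by=A(\bv+\bx)-\partial_s\bv$ and differentiate \eqref{Elog} along $\bu\in\cK_+$. Using the symmetry of second derivatives we get
\[
\Omega(\partial_s\bp-\widehat A_2\bp,\bu)=\Omega(\by,\bu+\partial_\bu\bp)=\Omega(\by_--\partial_{\by_+}\bp,\bu).
\]
Therefore $(\partial_s+\partial_{\by_+})(\bv+\bx)=A(\bv+\bx)+\widehat A_2\bp$. The coefficients of $\widehat A_2$ are divisible by $\hbar$, so the last term vanishes at $\hbar=0$.
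\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Multiply all the $s_{\rho,j}$ by one parameter $s$, and apply the lemma with $A=\log(\sigma\Box^{-1})$. Modulo each power of $\Lambda_+$ the flow is polynomial in $s$, so it can be followed from $0$ to $1$ and back. It gives $\sigma\cL^{tw}=e^A\cL=\sigma\Box^{-1}\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(2)]
In the standard polarization, the function $\exp(s\Delta+s\partial_{\xi^{\reg}})\cB$ and the vector $\epsilon+s\xi^{\reg}$ evolve by $-U$. This function is the sum over glued curves in Proposition \ref{wick}, with a factor $s$ for each chosen node. So its gradient has no negative powers of $\hbar$, and Lemma \ref{limit} applies. The flow is linear in $s$, since $U^2=0$.

Passing from $\cK_-^0$ to $\cK_-$ multiplies the $J$-function by $1+U$, which cancels $e^{-U}$. Hence $\cL^{tw}$ is the range of $\epsilon+\bt+\bp|_{\hbar=0}$, where now $\bp\in\cK^0_-$ is the gradient of $\log\cB$. As $\xi$ is divisible by $\hbar$, we may replace $\log\cB$ by $\cF(\bt+\epsilon^{ram})$.

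An admissible map survives at $\hbar=0$ when each connected component of $C$ has genus zero and contains one point of the distinguished orbit. After smoothing the curve, the stabilizer of such a component acts on $\PP^1$ with a fixed point, hence through a cyclic group. So $\bar\cC$ has genus zero, and it has either no ramified marking or exactly two, one of which is the distinguished one.

Conversely, a marking is ramified exactly when its monodromy in $W_K$ is non-trivial. In genus zero there cannot be just one such marking. If there are two, they have the same $n$. So \eqref{RH} shows that all maps of the two kinds above survive. Thus
\[
\bp|_{\hbar=0}=\bp^0(\bt^{un})+\partial_{\bu}\bp^0(\bt^{un}),\qquad\bu=\epsilon^{ram}+\bt^{ram},
\]
where the first summand is unramified and the second is ramified. This is the assertion.
\end{proof}

\section{Permutation-equivariant K-theory and other examples}\label{sec6}

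Let $X$ be a manifold, let $G=\ZZ/N$ act trivially, and take $\tau$ as in Example \ref{examples}(2). A subgroup $H$ is generated by its index $n$. For $k$ divisible by $n$ write $q^k=b(k)e^{kz}$. Then
\[
\epsilon(q)=1-q^n,
\]
and the components of a vector over $H$ are Laurent series at roots of unity. By partial fractions, $\cK_-$ consists of the expansions of the rational functions of $q^n$ which vanish at infinity and have poles only at these roots. Give $\bt$ the component $\ch\psi^n\bt_n$ over $H$, where the $\bt_n$ are Laurent polynomials with coefficients in $K^0(X)$. Each term of $\cD$ and $\cJ$ then agrees, for sufficiently divisible $N$, with the permutation-equivariant one of \cite{G9,G10}.

The twisting class $\exp\sum_{k\neq0}u_k\psi^k$, with small parameters $u_k$ tending to zero, corresponds to $s_{\zeta,j}=\sum_ku_k\zeta^kk^j$. The sum of $\rho(k)$ over the characters $\rho$ of $G$ which extend $b^l$ is $n\,b(k)^l$ if $n$ divides $k$, and zero otherwise. So \eqref{box} becomes
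\[
\log\Box=\sum_{n\mid k}n\,u_k\,\frac{\psi^kE}{1-q^k}.
\]
Modulo any power of $\Lambda_+$ only finitely many subgroups and poles occur, so one $N$ serves for the whole identity $\cL^{tw}=\Box^{-1}\cL$. We recover the operators of \cite{G11}. For the Euler class, $u_{-k}=-\lambda^k/k$ for $k>0$, where $\psi^n\lambda=\lambda^n$. The component of $\Box$ of index $n$ is then $\psi^n$ of the first one, so the relation restricts to the inputs with all $\bt_n$ equal. On the first component,
\[
\Box^{-1}=c[E]^{-1}\exp\sum_{k>0}u_{-k}\frac{\psi^kE^\vee}{1-q^k}.
\]
This is \cite[Theorem 6.3]{To}, where the factor $c[E]$ is absorbed in the identification of loop spaces.

The ordinary theory is the case $\bt_n=0$ for $n>1$. At a root of unity of order $n$, Theorem \ref{local}(2) places $\cJ^{tw}$ in a tangent space to the fake cone of $X\times B(\ZZ/n)$. The point of tangency belongs to the theory twisted by $\exp\sum_{n\mid k}nu_k\psi^k$. When $nu_{nk}=u_k$, this class is $\psi^n$ of the original one. That is the role of Assumption 4.2 in \cite[Theorem 4.6]{To}, and Theorem \ref{local} does not need it.

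\begin{remark}
In this example the component of $\xi$ of index $2n$ is $\hbar^n(w/w')/(1-q^{2n})$, which lies in $\cK_-$. So the correction to the dilaton shift only multiplies the potential by $e^{\Omega(\xi,\bt)}$. The exponent is linear in $\bt_2,\bt_4,\dots$, and in the untwisted theory it begins with $\chi(X,\psi^2\bt_2(1))/2\hbar$. This factor does not affect the cones and is not displayed in \cite[Theorem 1]{G11}. A related linear term occurs in the genus zero formulas of \cite{G10}.
\end{remark}

We return to arbitrary $X$, $G$ and $\tau$. As in \cite{CG,G11}, the twisting theorem implies quantum Serre duality. Put $c^*(V)=c(V^\vee)^{-1}$, and mark with a star the objects of the theory twisted by $(c^*,E^\vee)$.

\begin{corollary}
Up to a factor independent of $\bt$ and $Q$,
\[
\cD_s^*=\exp\big((\bv_s^*-\bv_s)^\wedge\big)\,\cD_s .
\]
In genus zero, $\cL^*=c[E]\,\cL^{tw}$.
\end{corollary}

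\begin{proof}
Take $s^*_{\rho^\vee,j}=(-1)^{j+1}s_{\rho,j}$. Then \eqref{box} and \eqref{sympl} give $\Box^*(q)=\Box(q^{-1})^{-1}=\Box(q)/c[E]$. Since $\sigma^*=\sigma^{-1}$, the two theories evolve by the same operators. By Lemma \ref{moves}, both sides of the first formula satisfy \eqref{E} with the vector $\bv_s^*$. They agree at $s=0$, so they are proportional. The second formula follows from Theorem \ref{main}(2).
\end{proof}

We end with a computation which shows that $\xi$ cannot be omitted. Let $X$ be a point, $G=\ZZ/2$, $\tau=1$ and $E=1$, and take $s=s_{\sgn,1}$. The stack $\cP$ has three components. We label the free orbit by $\circ$, and the fixed points with $b=\pm1$ by $\pm$. In this order,
\[
A=\Big(\frac z{12},\ 0,\ -\frac z{12}\Big),\qquad
\bv=\Big(-z-\frac{\hbar}{2z},\ -z,\ 1\Big).
\]
Write $\langle\cdots\rangle_g$ for the coefficient of $\hbar^{g-1}$ in a derivative of $\log\cD$ at $\bt=0$. In \eqref{Elog} at $s=0$, take the terms of order $\hbar^0$ with the single insertion $1_-$.

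The left side is an integral over $\overline M_{1,1}$, with $G$ acting by the elliptic involution. The $\sgn$-part of $R\pi_*\cO$ is minus the dual of the Hodge bundle, so this side is $\int\lambda_1=\frac1{24}$. On the right the second order part of $\widehat A$ contributes nothing, and there remains
\[
\frac1{12}\Big(\langle z_-\rangle_1+\langle1_-,z_-\rangle_1+\langle1_-,z^2_\circ\rangle_1\Big)+\frac1{24}\langle1_-,1_\circ\rangle_0 .
\]
The first three brackets are integrals over double covers of rational curves with four branch points. They equal
\[
\frac1{2\cdot3!}\int_{\overline M_{0,4}}\frac{\bar\psi}2=\frac1{24},\qquad
\frac1{2\cdot2!}\int_{\overline M_{0,4}}\frac{\bar\psi}2=\frac18,\qquad
\frac1{2\cdot3!}\int_{\overline M_{0,5}}\bar\psi^2=\frac1{12}.
\]
The last bracket is $\frac12$. So the right side is $\frac1{48}+\frac1{48}=\frac1{24}$, as it should be. The second summand, half of the answer, comes from $\xi$.

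\end{document}
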